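\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\delbar}{\overline{\nabla}}
\newcommand{\Ct}{\widetilde{C}_{\varphi,G}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[An obstacle method for the dual Orlicz-Minkowski problem]
{An obstacle method for the dual Orlicz-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the existence theorem of Liu and Lu for the dual
Orlicz-Minkowski problem, under slightly weaker hypotheses. The solution is
obtained by minimizing a functional over the convex bodies lying between two
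balls, and the only analytic input is the standard regularity theory of the
classical Minkowski problem.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks for a convex body with a prescribed geometric measure.
The dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ}, their
$L_p$ versions \cite{LYZ} and their Orlicz versions \cite{GHWXY,GHXY} have
brought many such problems into a single family, which we describe in the
notation of \cite{LL}.

Throughout, $n\geq2$, and $\varphi$ and $G$ are positive continuous functions on
$(0,+\infty)$ and $\R^n\setminus\{0\}$ respectively. Let $K$ be a convex body
with the origin in its interior, with support function $h_K$, radial function
$\rho_K$ and radial Gauss map $\alpha_K$. Its \emph{dual Orlicz curvature
measure} assigns to a Borel set $E\subset\uS$ the mass
\begin{equation}\label{measure}
  \Ct(K,E)=\frac1n\int_{\alpha_K^{-1}(E)}
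  \varphi\bigl(h_K(\alpha_K(u))\bigr)\,G\bigl(\rho_K(u)u\bigr)\,
  \frac{\rho_K^n(u)}{h_K(\alpha_K(u))}\dd u.
\end{equation}
In the \emph{dual Orlicz-Minkowski problem} one prescribes this measure up to a
positive factor $c$. For the datum $\frac1n f\dd x$ this amounts to the
Monge-Amp\`ere equation
\begin{equation}\label{eq}
  c\,\varphi(h)\,G(\delbar h)\det(\nabla^2h+hI)=f\quad\text{on }\uS
\end{equation}
for $h=h_K$, in which $\nabla$ is the connection of the sphere and
$\delbar h(x)=\nabla h(x)+h(x)x$.

The powers $\varphi(s)=s^{1-p}$ and $G(y)=|y|^{q-n}$ give the $L_p$ dual
Minkowski problem, for which Huang and Zhao \cite{HZ} found classical solutions
by the continuity method when $p>q$. For wide classes of $\varphi$ and $G$, weak
solutions were constructed variationally in \cite{GHWXY,GHXY}, where $c$ is an
undetermined Lagrange multiplier. Classical solutions with $c=1$ are provided by
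the main theorem of Liu and Lu. Here and below, H\"older conditions on $\varphi$
and $G$ are local.

\begin{known}[{\cite[Theorem 1]{LL}}]\label{thmA}
Let $0<\alpha<1$, $\varphi\in C^\alpha$ and $G\in C^1$, and let
$f\in C^\alpha(\uS)$ be positive, with
\begin{equation}\label{limits}
  \limsup_{s\to+\infty}\Bigl[s^{n-1}\varphi(s)\max_{|y|=s}G(y)\Bigr]<f<
  \liminf_{s\to0^+}\Bigl[s^{n-1}\varphi(s)\min_{|y|=s}G(y)\Bigr].
\end{equation}
Then Eq.~\eqref{eq} with $c=1$ is solved by a support function in
$C^{2,\alpha}(\uS)$, which is smooth when $\varphi$, $G$ and $f$ are.
\end{known}

The proof in \cite{LL} runs a Gauss curvature flow for smooth data. It bounds
the Gauss curvature and the principal radii along the flow, applies
Krylov-Safonov theory, and extracts a stationary limit. H\"older data are then
treated by approximation and Monge-Amp\`ere regularity theory. Later results for
related curvature equations, obtained by flows \cite{BIS,DL,Gao} or by degree
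theory \cite{MZZ}, also rest on a priori curvature estimates.

We give a direct proof of Theorem~\ref{thmA} in the following form.

\begin{theorem}\label{thm1}
Let $0<\alpha<1$, and let $\varphi$, $G$ and $f$ be of class $C^\alpha$. Assume
that for some $0<r<R$,
\begin{equation}\label{barrier}
  R^{n-1}\varphi(R)G(Rx)\leq f(x)\leq r^{n-1}\varphi(r)G(rx)
  \quad\text{for all }x\in\uS.
\end{equation}
Then Eq.~\eqref{eq} with $c=1$ is solved by a support function
$h\in C^{2,\alpha}(\uS)$ with $r\leq h\leq R$ and $\nabla^2h+hI>0$. It is smooth
when $\varphi$, $G$ and $f$ are.
\end{theorem}

Since $f$ attains its extrema, \eqref{limits} implies \eqref{barrier} for all
small $r$ and all large $R$. Thus Theorem~\ref{thm1} contains
Theorem~\ref{thmA}.

Let $B_s$ be the closed ball of radius $s$ about the origin. On the class $\A$
of convex bodies with $B_r\subset K\subset B_R$, consider
\begin{equation*}
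  J(K)=\int_{\uS}f(x)\int_r^{h_K(x)}\frac{\dd s}{\varphi(s)}\dd x
  -\int_{\uS}\int_r^{\rho_K(u)}G(su)s^{n-1}\dd s\dd u.
\end{equation*}
Existence comes from the next result, in which $\varphi$ and $G$ need only be
continuous.

\begin{theorem}\label{thm2}
Let $f$ be a Borel function satisfying \eqref{barrier}. Then $J$ attains its
minimum on $\A$, and every minimizer $K$ satisfies
$\dd\Ct(K,\cdot)=\frac1n f\dd x$.
\end{theorem}

The two obstacles $B_r$ and $B_R$ make $\A$ compact without introducing a
constant $c$. The point of the proof is that the minimizer may be allowed to
touch them. In each direction, an outward variation gives one half of the
equation and an inward variation gives the other. Where an obstacle forbids one
of these variations, the missing inequality follows from \eqref{barrier}.

The ingredients have earlier sources. The functional $J$ is the one that
decreases along the flow in \cite{LL}. Variation through Wulff shapes is due to
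Aleksandrov, and the derivative of the radial function, which we rederive in
Lemma~\ref{lem1}, was found in \cite{HLYZ}; see also \cite{GHWXY}. For Gauss
curvature prescribed as a function of position, conditions on two spheres go
back to Oliker \cite{Ol84}, and variational treatments to Oliker \cite{Ol86} and
Tso \cite{Tso}. A strict capillary analogue of \eqref{barrier} appears in
\cite{Gao}. Minimizing between a subsolution and a supersolution is a classical
device for semilinear equations \cite[Chapter I, \S2]{St}. What we add is the
observation that this device works for Eq.~\eqref{eq} directly on nonsmooth
convex bodies. The convergence of the flow \cite[Theorem 2]{LL} is neither used
nor reproved.

Section 2 recalls the standard facts that we use. Theorem~\ref{thm2} is proved
in Section 3, and Theorem~\ref{thm1} is deduced from it in Section 4.

\section{Preliminaries}

\subsection{Convex bodies}

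For this subsection see \cite{Sch} and \cite[Sections 2 and 3]{HLYZ}. Let $K$ be
a convex body with the origin in its interior. For $x,u\in\uS$ put
$h_K(x)=\max_{y\in K}\langle y,x\rangle$ and $\rho_K(u)=\max\{s:su\in K\}$. Then
\begin{equation}\label{support}
  \rho_K(u)\langle u,x\rangle\leq h_K(x),
\end{equation}
with equality exactly when $x$ is an outer normal of $K$ at $\rho_K(u)u$. For
almost every $u$ there is only one such $x$, and it is denoted by $\alpha_K(u)$.
The map $\alpha_K$ is measurable, and $\alpha_K^{-1}(E)$ is the set of $u$ at
which it is defined and takes a value in $E$. If $h_K\in C^1$, then
$\rho_K(u)u=\delbar h_K(\alpha_K(u))$.

The Wulff shape of a positive function $g\in C(\uS)$ is the convex body
\begin{equation*}
  [g]=\{y\in\R^n:\langle y,x\rangle\leq g(x)\text{ for all }x\in\uS\}.
\end{equation*}
Clearly $h_{[g]}\leq g$, and $[g]\in\A$ if $r\leq g\leq R$. By compactness of
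$\uS$, every boundary point $y$ of $[g]$ satisfies $\langle y,x\rangle=g(x)$ for
some $x$.

The surface area measure $S_K(E)$ is the area of the part of $\partial K$ having
an outer normal in $E$. In polar coordinates,
\begin{equation}\label{area}
  S_K(E)=\int_{\alpha_K^{-1}(E)}\frac{\rho_K^n(u)}{h_K(\alpha_K(u))}\dd u.
\end{equation}

\subsection{Classical Minkowski problem}

The following regularity theorem is needed only in Section 4.

\begin{known}[Caffarelli \cite{Ca1,Ca2,Ca3}]\label{thmB}
Let $K$ be a convex body with $\dd S_K=w\dd x$, where $w$ lies between two
positive constants.

\textup{(1)} There is $\beta\in(0,1)$ such that $h_K\in C^{1,\beta}(\uS)$.

\textup{(2)} If $w\in C^\gamma(\uS)$ with $0<\gamma<1$, then
$h_K\in C^{2,\gamma}(\uS)$ and $\det(\nabla^2h_K+h_KI)=w$.
\end{known}

We recall how this is read off from the Euclidean statements. Restrict the
$1$-homogeneous extension of $h_K$ to a tangent hyperplane of $\uS$. This gives
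a convex function $v$ on $\R^{n-1}$ whose Monge-Amp\`ere measure has density
$(1+|z|^2)^{-(n+1)/2}w$, with $w$ evaluated at the radial projection of the
point; see the computation in \cite[Lemma 3.1]{BBC}. By \cite{Ca1}, the set
where $v$ equals a supporting affine function is a point or has no extreme
points. In the second case it contains a line, so all subgradients of $v$ lie in
a hyperplane and the Monge-Amp\`ere measure vanishes, which is false. Hence $v$
is strictly convex, and (1) and (2) are the interior regularity theorems of
\cite{Ca3} and \cite{Ca2}.

\section{Minimizers of the functional}

In this section we prove Theorem~\ref{thm2}. The class $\A$ is compact in the
Hausdorff metric by Blaschke's selection theorem. Convergence in $\A$ implies
uniform convergence of support and radial functions, so $J$ is continuous and
attains its minimum.

Fix any minimizer $K$, write $h=h_K$ and $\rho=\rho_K$, and define a finite
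signed Borel measure on $\uS$ by
\begin{equation*}
  \sigma(E)=\int_E\frac{hf}{\varphi(h)}\dd x
  -\int_{\alpha_K^{-1}(E)}G(\rho(u)u)\rho^n(u)\dd u.
\end{equation*}
By \eqref{measure},
$\frac{\varphi(h)}{h}\dd\sigma=f\dd x-n\dd\Ct(K,\cdot)$. So we must show that
$\sigma=0$. We begin with the information given by minimality.

\begin{lemma}\label{lem1}
The measure $\sigma$ is nonnegative on $\{h<R\}$ and nonpositive on $\{h>r\}$.
\end{lemma}

\begin{proof}
Let $\psi\geq0$ be continuous on $\uS$, and let $\eta$ be either $(R-h)\psi$ or
$(r-h)\psi$. For small $t>0$ the function $g_t=(1+t\eta)h$ takes values in
$[r,R]$, so $K_t=[g_t]$ belongs to $\A$. Let $\rho_t$ be its radial function.
Since $J(K)\leq J(K_t)$ and $h_{K_t}\leq g_t$,
\begin{equation}\label{compare}
  0\leq\int_{\uS}f(x)\int_{h(x)}^{g_t(x)}\frac{\dd s}{\varphi(s)}\dd x
  -\int_{\uS}\int_{\rho(u)}^{\rho_t(u)}G(su)s^{n-1}\dd s\dd u.
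\end{equation}

Fix $u$ at which $x_0=\alpha_K(u)$ is defined. For every $x\in\uS$ we have
\begin{equation*}
  \rho(u)\langle u,x\rangle\leq h(x),\qquad
  \rho_t(u)\langle u,x\rangle\leq g_t(x).
\end{equation*}
The first inequality is an equality at $x_0$ only, and the second is an equality
at some point $x_t$. Taking quotients at $x_t$ and at $x_0$ gives
\begin{equation}\label{squeeze}
  1+t\eta(x_t)\leq\frac{\rho_t(u)}{\rho(u)}\leq1+t\eta(x_0).
\end{equation}
In particular $|\rho_t(u)-\rho(u)|\leq tR\max|\eta|$. Hence every limit point
$x$ of $x_t$ as $t\to0^+$ satisfies $\rho(u)\langle u,x\rangle=h(x)$, and so
$x_t\to x_0$. Now \eqref{squeeze} yields
\begin{equation*}
  \lim_{t\to0^+}\frac{\rho_t(u)-\rho(u)}{t}=\rho(u)\,\eta(\alpha_K(u)).
\end{equation*}

Divide \eqref{compare} by $t$ and let $t\to0^+$. By bounded convergence,
$\int\eta\dd\sigma\geq0$. As $\psi\geq0$ was arbitrary, $(R-h)\sigma$ and
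$(r-h)\sigma$ are nonnegative measures, which is the assertion.
\end{proof}

On the contact sets, the same signs come from \eqref{barrier}.

\begin{lemma}\label{lem2}
The measure $\sigma$ is nonnegative on $\{h=R\}$ and nonpositive on $\{h=r\}$.
\end{lemma}

\begin{proof}
Let $E\subset\{h=R\}$ be a Borel set. If $x=\alpha_K(u)\in E$, then
$\rho(u)\langle u,x\rangle=R$. Since $\rho\leq R$, this forces $u=x$ and
$\rho(u)=R$. Thus $\alpha_K^{-1}(E)\subset E$, and
\begin{equation*}
  \sigma(E)\geq\int_E\Bigl(\frac{Rf(x)}{\varphi(R)}-G(Rx)R^n\Bigr)\dd x\geq0.
\end{equation*}

Let $E\subset\{h=r\}$ be a Borel set. If $x\in E$, then
$r\leq\rho(x)\leq h(x)=r$. So $\rho(x)=r$, and \eqref{support} is an equality
for $u=x$. Thus $E\subset\alpha_K^{-1}(E)$ up to a null set, and
\begin{equation*}
  \sigma(E)\leq\int_E\Bigl(\frac{rf(x)}{\varphi(r)}-G(rx)r^n\Bigr)\dd x\leq0.
  \qedhere
\end{equation*}
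\end{proof}

By Lemmas~\ref{lem1} and \ref{lem2}, $\sigma$ is both nonnegative and
nonpositive on the whole sphere. Hence $\sigma=0$, and Theorem~\ref{thm2} is
proved.

\section{Existence of classical solutions}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $K$ from Theorem~\ref{thm2}, and let $h=h_K$. The integrands in
\eqref{measure} and \eqref{area} differ by the factor
$\varphi(h(\alpha_K(u)))\,G(\rho_K(u)u)$, which lies between two positive
constants because $K\in\A$. So does $f$. Therefore $\dd S_K=w\dd x$ with $w$
between two positive constants, and $h\in C^{1,\beta}$ by
Theorem~\ref{thmB}\,(1).

It follows that $\rho_K(u)u=\delbar h(\alpha_K(u))$. Comparing \eqref{measure}
with \eqref{area} again, we get $f\dd x=\varphi(h)G(\delbar h)\dd S_K$, so we
may take
\begin{equation*}
  w=\frac{f}{\varphi(h)\,G(\delbar h)}\in C^{\alpha\beta}(\uS).
\end{equation*}
By Theorem~\ref{thmB}\,(2), $h$ is a $C^2$ solution of Eq.~\eqref{eq} with
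$c=1$. Then $\delbar h$ is Lipschitz, so $w\in C^\alpha$, and the same theorem
gives $h\in C^{2,\alpha}$.

The matrix $\nabla^2h+hI$ is positive semidefinite by convexity and has
determinant $w>0$, so it is positive definite. Thus Eq.~\eqref{eq} is elliptic
at $h$. A $C^2$ solution of a smooth equation that is elliptic at this solution
is smooth \cite[Lemma 17.16]{GT}, which gives the last assertion.
\end{proof}

We close by noting that the appeal to Caffarelli's theory cannot be avoided,
because Theorem~\ref{thmA} itself implies Theorem~\ref{thmB}\,(2). Given $K$ and
$w$ as there, place the origin in the interior of $K$, and take $p>n$,
$\varphi(s)=s^{1-p}$, $G=1$ and $f=h_K^{1-p}w$. Theorem~\ref{thmA} yields a body
with $C^{2,\gamma}$ support function and the same $L_p$ surface area measure as
$K$. By Lutwak's uniqueness theorem \cite{Lut}, that body is $K$.

\end{document}
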